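\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\whp}{\textbf{whp}}
\newcommand{\prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\cprob}[2]{\mathbb{P}\left[#1\;\middle|\;#2\right]}
\newcommand{\expn}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\cexpn}[2]{\mathbb{E}\left[#1\;\middle|\;#2\right]}

\title{Large holes in sparse random graphs via planting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dragani\'c, Glock and Krivelevich proved that for $d_0(\eps)\le d=o(n)$, a longest
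induced cycle in $G(n,d/n)$ has length $(2\pm\eps)\frac nd\log d$ with high
probability. We give a short, self-contained proof which needs no tail bounds beyond
the inequalities of Markov and Chebyshev.
\end{abstract}

\section{Introduction}

A \emph{hole} in a graph is an induced cycle. This note is about the length of a
longest hole, and of a longest induced path, in the binomial random graph $G(n,p)$.
Throughout, we write $d=np$ and $q=\frac1{1-p}$.

Such questions go back to the work of Erd\H{o}s and Palka~\cite{EP} on induced trees.
For large constant $d$, Frieze and Jackson~\cite{FJ} found a hole of linear length
with high probability (\whp). \L{}uczak~\cite{Luczak} and Suen~\cite{Suen}
constructed induced paths of length about $\frac nd\log d$, which is half of the first
moment bound. For independent sets, the first moment bound $2\frac nd\log d$ was shown
to be asymptotically tight by Frieze~\cite{Frieze}, who used a concentration
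inequality to amplify a weak second moment estimate. The same value was later
established for induced trees by Fernandez de la Vega~\cite{FdlV}, and for induced
matchings by Cooley, Dragani\'c, Kang and Sudakov~\cite{CDKS}.

Paths took longer, one obstacle being that a change at a single vertex can cut an
induced path in half. In 2021, Glock~\cite{Glock} raised the constant from $1$ to
$3/2$, and Dragani\'c, Glock and Krivelevich~\cite{DGK} then reached the optimal
constant~$2$. Their proof, the only one we are aware of, finds an induced linear
forest by the second moment method and Talagrand's inequality. Its paths are then
joined with the help of an independent reservoir, sprinkling, and depth-first search
in an auxiliary digraph. See~\cite{DLKM} for later work on pseudorandom graphs.

\subsection{Long induced paths and cycles}

We give a simpler proof of the theorem of Dragani\'c, Glock and Krivelevich, in the
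following form, which has an explicit error term.

\begin{theorem}\label{thm:hole}
There is an absolute constant $d_0$ such that, if $d_0\le d=np\le n/2$, then \whp{}
$G(n,p)$ has an induced cycle of length at least
\[
\frac{2\log d-5\log\log d}{\log q}.
\]
\end{theorem}

When $d=o(n)$ we have $\log q\sim d/n$. So for $d_0(\eps)\le d=o(n)$ we obtain a hole
and, by deleting one vertex, an induced path, both of length at least
$(2-\eps)\frac nd\log d$. This is~\cite[Theorem~1.1]{DGK}. The routine upper bound is
included as Remark~\ref{rem:upper}.

We keep the overall plan of~\cite{DGK,Glock}: find a large induced linear forest, and
link its paths through outside vertices which have exactly two neighbours in the
forest, each close to the end of a path. The difference lies in how the two steps are
carried out. The forest comes from a planting argument, and has so few components
that the links can be found greedily. We go through the unused vertices one at a time
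and accept each one that joins two of the current paths. An accepted vertex becomes
part of the forest, so no separate argument is needed to exclude edges between linking
vertices. As the paths get fewer, we allow links further from their ends, and the last
link closes a cycle. (Merging paths through end segments is a familiar device for
non-induced cycles; see for instance~\cite{ADEKKL}.)

\subsection{Induced forests with few components}

For the rest of the paper, $G\sim G(n,p)$ with $d_0\le d\le n/2$, where $d_0$ is a
sufficiently large absolute constant, and
\[
k=\left\lfloor\log_q\frac{d^2}{\log^4 d}\right\rfloor,
\qquad
m=\frac{n\log^3 d}{d^2}.
\]
We do not round $m$, and it may be less than~$1$.

\begin{lemma}\label{lem:forest}
Fix $U\subset[n]$ with $|U|\ge n/2$. Then \whp{} $G[U]$ contains an induced copy of
some graph obtained from the cycle $C_k$ by deleting at most $m$ vertices.
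\end{lemma}

If any vertex is deleted, what remains is a linear forest whose paths have average
order $\Omega(d/\log^2 d)$. The paths in~\cite{DGK,Glock} have order about $d^{1/2}$.
Glock~\cite{Glock} pointed out that order $d^{1-o(1)}$ would be enough to reach the
constant~$2$, and asked whether it can be achieved.

To prove the lemma, we condition on a fixed $k$-set $K$ inducing a cycle. We show that
the conditioned graph is likely to have a second induced $k$-cycle which meets $K$ in
at most $m$ vertices. The conditioning has no effect outside $K$, so the rest of this
second cycle is just as likely to be present in $G$ itself.

This way of reasoning comes from the proof of the spread lemma by Alweiss, Lovett, Wu
and Zhang~\cite{ALWZ} and by Frankston, Kahn, Narayanan and Park~\cite{FKNP}. We
follow the version of Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ}, who combine the
planting trick of Achlioptas and Coja-Oghlan~\cite{AC} with a second moment restricted
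to large overlaps. Our observation is that, when overlaps are measured in vertices,
the method applies to induced subgraphs and retains the sharp constant.

\subsection{Notation}

We write $|F|$ for the number of vertices of a graph $F$, and
$(N)_k=N(N-1)\cdots(N-k+1)$. A \emph{linear forest} is a vertex-disjoint union of
paths, possibly with one vertex. Logarithms without a base are natural. The symbol
$o(\cdot)$ and the term \whp{} refer to $n\to\infty$.

Since $p\le 1/2$, we have $p\le\log q\le 2p$. The definitions of $k$ and $m$ thus give
\begin{equation}\label{eq:par}
q^k\le\frac{d^2}{\log^4 d},\qquad 10\le kp\le 2\log d,\qquad mp\le 1,
\qquad \max\{d,m\}\ge n^{1/3},
\end{equation}
the last because $d^2m\ge n$. In particular, $m<k\le n/4$.

\section{Planting}\label{sec:planting}

Here we prove Lemma~\ref{lem:forest}. Put $N=|U|$. For an injection
$\sigma\colon\bZ_k\to U$, let $C_\sigma$ be the cycle with edges
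$\sigma(i-1)\sigma(i)$, $i\in\bZ_k$, and let $A_\sigma$ be the event that $C_\sigma$
is an induced cycle of $G$. Let $Y$ count the $\sigma$ for which $A_\sigma$ holds, and
set
\[
\mu=\expn{Y}=(N)_k\,\prob{A_\sigma}.
\]
Choose one injection $\sigma_0$ and call its image $K$. Let $Z$ count the $\sigma$ for
which $A_\sigma$ holds and $C_\sigma$ has more than $m$ vertices in~$K$. We aim to
show that, conditional on $A_{\sigma_0}$, \whp{} $Y>Z$.

The lower bound on $Y$ is the planting trick of~\cite{AC,MNSZ}, and takes no
calculation.

\begin{prop}\label{prop:many}
For every $\delta>0$, we have $\cprob{Y\le\delta\mu}{A_{\sigma_0}}\le\delta$.
\end{prop}

\begin{proof}
By symmetry, this probability is the same for every choice of $\sigma_0$. Therefore
\[
\mu\,\cprob{Y\le\delta\mu}{A_{\sigma_0}}
=\sum_\sigma\prob{A_\sigma\text{ and }Y\le\delta\mu}
=\expn{Y\,\mathbf 1_{\{Y\le\delta\mu\}}}\le\delta\mu.\qedhere
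\]
\end{proof}

The upper bound on $Z$ is an overlap count for labelled copies, of the kind used
in~\cite{Draganic,DGK}. It is short because each shared edge increases a probability
by a factor $1/p$, but replaces $k$ choices by $2\le kp$ choices. So the number of
shared edges drops out.

\begin{prop}\label{prop:few}
We have $\cexpn{Z}{A_{\sigma_0}}=o(\mu)$.
\end{prop}

\begin{proof}
Fix $J\subset\bZ_k$ of size $s>m$, and let $r$ be the number of $i\in J$ with
$i-1\in J$. Consider the $\sigma$ with $\sigma^{-1}(K)=J$ and
$\cprob{A_\sigma}{A_{\sigma_0}}>0$. For each of them, $A_{\sigma_0}$ guarantees the
$r$ edges and $\binom s2-r$ non-edges which $A_\sigma$ requires inside $K$, so
\[
\cprob{A_\sigma}{A_{\sigma_0}}
= p^{-r}q^{\binom s2-r}\,\prob{A_\sigma}
\le p^{-r}q^{s^2/2}\,\frac{\mu}{(N)_k}.
\]

There are at most $k^{s-r}2^r\le k^sp^r$ possibilities for the restriction of $\sigma$
to $J$. Indeed, if $s<k$, then $J$ consists of $s-r$ maximal cyclic intervals. The
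first element of an interval has at most $k$ possible images. Each later element must
go to one of the two neighbours, on $C_{\sigma_0}$, of the previous image. If $s=k$,
then $r=k$ and there are $2k\le 2^k$ possibilities. For the restriction of $\sigma$ to
$\bZ_k\setminus J$, the number of possibilities is at most
$(N)_{k-s}\le (N)_k(N-k)^{-s}\le (N)_k(4/n)^s$.

Multiplying these bounds, we see that $J$ contributes at most
$\mu\,(4kq^{s/2}/n)^s$ to the expectation. As $\binom ks\le(ek/s)^s$, it follows that
\[
\frac{\cexpn{Z}{A_{\sigma_0}}}{\mu}\le\sum_{m<s\le k}f(s)^s,
\qquad\text{where}\quad f(s)=\frac{4ek^2}{n}\cdot\frac{q^{s/2}}{s}.
\]
The function $\log f$ is convex, so the maximum of $f$ on the real interval $[m,k]$ is
attained at an endpoint. By~\eqref{eq:par} we have $k^2/n\le 4m/\log d$ and
$q^{m/2}\le e^{mp}\le e$, and thus
\[
f(m)\le\frac{16e^2}{\log d},\qquad
f(k)\le 4e\cdot\frac{2\log d}{d}\cdot\frac{d}{\log^2 d}=\frac{8e}{\log d}.
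\]
Both values are at most $\rho:=120/\log d\le 1/2$. Hence the sum is at most
$2\rho^{\lfloor m\rfloor+1}\le 2\min\{\rho,2^{-m}\}$, which tends to $0$ since
$\max\{d,m\}\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:forest}]
By Proposition~\ref{prop:few}, there is a positive $\delta=o(1)$ such that
$\cexpn{Z}{A_{\sigma_0}}\le\delta^2\mu$. Conditional on $A_{\sigma_0}$, Markov's
inequality and Proposition~\ref{prop:many} show that $Z\le\delta\mu<Y$ with
probability at least $1-2\delta$. In that case, some induced $k$-cycle of $G[U]$ has
at most $m$ vertices in~$K$.

Let $\mathcal E$ be the event that $G[U\setminus K]$ contains an induced copy of a
graph obtained from $C_k$ by deleting at most $m$ vertices. We have just seen that
$\cprob{\mathcal E}{A_{\sigma_0}}\ge1-2\delta$. But $\mathcal E$ and $A_{\sigma_0}$
depend on disjoint sets of pairs, so they are independent, and
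$\prob{\mathcal E}\ge1-2\delta$.
\end{proof}

\section{Connecting}\label{sec:connecting}

We now repair the broken cycle. We need at most $m$ links, and we will see that on
average $O(q^k)$ new vertices have to be tested for each. The parameters were chosen
to make this affordable: by~\eqref{eq:par},
\begin{equation}\label{eq:budget}
mq^k\le\frac{n}{\log d}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:hole}]
Split $[n]$ into a set $U$ of size $\lceil n/2\rceil$ and its complement $W$. Expose
$G[U]$, and fix an outcome for which the conclusion of Lemma~\ref{lem:forest} holds.
If the lemma supplies all of $C_k$, there is nothing more to do. Otherwise it supplies
an induced linear forest $F_t$ with $t$ components, where $1\le t\le m$ and
$k-m\le|F_t|\le k-t$. For $1\le j\le t$, put
\[
a_j=m^{-1/3}j^{-2/3}\qquad\text{and}\qquad \ell_j=\lceil a_j/p\rceil .
\]
Comparison with integrals gives
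\begin{equation}\label{eq:sums}
\sum_{j=1}^t a_j\le 3,\qquad \sum_{j=1}^t a_j^2\le 4m^{-2/3}.
\end{equation}

We perform rounds $j=t,t-1,\dots,1$. Round $j$ starts with an induced linear forest
$F_j$ with $j$ components. If some component has fewer than $2\ell_j$ vertices, we
delete one such component, and the round is over. If not, orient each component $P$,
and write $P^-$ and $P^+$ for the disjoint sets of its first and last $\ell_j$
vertices. Call a pair $\{x,y\}$ \emph{good} if $x\in P^+$ and $y\in Q^-$ for
components $P$ and $Q$, which must be distinct unless $j=1$. We now test vertices $v$
of $W$ that have never been tested before, one by one, by exposing the pairs between
$v$ and $F_j$. We stop as soon as the neighbourhood of $v$ in $F_j$ is exactly a good
pair $\{x,y\}$. Then we delete the vertices after $x$ on $P$ and those before $y$ on
$Q$, and add~$v$. This produces an induced linear forest $F_{j-1}$ with $j-1$
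components if $j\ge2$, and an induced cycle if $j=1$.

Round $j$ adds at most one vertex, so $|F_j|\le k$ throughout. It deletes at most
$2\ell_j$ vertices, and by~\eqref{eq:par} and~\eqref{eq:sums},
\[
|F_t|-\sum_{j=1}^t2\ell_j\ge k-m-\frac6p-2m\ge k-\frac9p>0.
\]
In particular $|F_1|>2\ell_1$, so the last path is not deleted. Provided that $W$ is
not used up, we therefore end with an induced cycle of length at least
\[
k-\frac9p\ge\frac{2\log d-4\log\log d-20}{\log q}
\ge\frac{2\log d-5\log\log d}{\log q}.
\]

It remains to bound the number of tests. For this purpose, append to $W$ an infinite
sequence of dummy vertices, again with independent edges of probability $p$. It is
enough to show that \whp{} at most $n/3\le|W|$ vertices are tested.

When a vertex comes up for testing, no pair containing it has been exposed. In
round~$j$ there are $j(j-1)\ell_j^2$ good pairs if $j\ge2$, and $\ell_1^2$ if $j=1$,
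so always at least $(j\ell_j)^2/2$. Hence, whatever has happened before, a test in
round $j$ succeeds with probability at least
\[
\frac{(j\ell_j)^2}{2}\,p^2(1-p)^k\ge\frac{(ja_j)^2}{2q^k}
=\frac{1}{2a_jmq^k}\ge\frac{\log d}{2na_j},
\]
where we used $j^2a_j^3=1/m$ and~\eqref{eq:budget}. The total number of tests is thus
stochastically dominated by a sum $T$ of independent geometric random variables with
means $2na_j/\log d$, $1\le j\le t$. The variance of a geometric variable is at most
the square of its mean, so~\eqref{eq:sums} gives
\[
\expn{T}\le\frac{6n}{\log d}\le\frac n4,\qquad
\operatorname{Var}[T]\le\frac{16n^2}{m^{2/3}\log^2 d}=o(n^2).
\]
The last step holds because $m\ge1$ and $\max\{d,m\}\to\infty$. By Chebyshev's
inequality, \whp{} $T\le n/3$, as required.
\end{proof}

\begin{remark}\label{rem:upper}
For the upper bound, fix $\eps>0$ and let $h=\lceil(2+\eps)\log_q d\rceil+2$. The
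expected number of induced paths with $h$ vertices is at most
\[
n^hp^{h-1}q^{-\binom{h-1}{2}}=n\left(dq^{-(h-2)/2}\right)^{h-1}
\le n\,d^{-\eps(h-1)/2}=o(1),
\]
since $(h-1)\log d\ge\frac nd\log^2d\ge\log^2n$. So \whp{} no induced path or cycle
has more than $h$ vertices. As $\eps$ is arbitrary, this and Theorem~\ref{thm:hole}
show that for $d_0(\eps)\le d=o(n)$, \whp{} a longest induced path and a longest hole
both have length $(2\pm\eps)\frac nd\log d$.
\end{remark}

\section{Concluding remarks}

\begin{itemize}
\item Lemma~\ref{lem:forest} remains true if $C_k$ is replaced by any $k$-vertex
forest $H$ of maximum degree $\Delta\le kp$. In the proof of
Proposition~\ref{prop:few}, let $r$ be the number of edges of $H[J]$. Then $H[J]$ has
$s-r$ components, and embedding each of them outwards from a root gives at most
$k^{s-r}\Delta^r\le k^sp^r$ possibilities. Nothing else changes. Suitable choices of
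$H$ recover, for $p\le1/2$ and without a concentration inequality, the first-order
lower bounds for independent sets~\cite{Frieze}, induced matchings~\cite{CDKS} and
induced disjoint unions of copies of a fixed tree~\cite[Theorem~1.2]{DGK}.

\item The connecting step is an efficient algorithm, but the planting step does not
tell us how to find the forest. Like the proof in~\cite{DGK}, ours is therefore not
constructive. We have made no attempt to optimise $d_0$ or the term $5\log\log d$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AC} D.~Achlioptas and A.~Coja-Oghlan, \emph{Algorithmic barriers from phase
transitions}, Proc.\ 49th IEEE FOCS (2008), 793--802.

\bibitem{ALWZ} R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang, \emph{Improved bounds for
the sunflower lemma}, Ann.\ of Math.\ \textbf{194} (2021), 795--815.

\bibitem{ADEKKL} M.~Anastos, S.~Diskin, J.~Erde, M.~Kang, M.~Krivelevich and
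L.~Lichev, \emph{Nearly spanning cycle in the percolated hypercube},
arXiv:2505.04436 (2025).

\bibitem{CDKS} O.~Cooley, N.~Dragani\'c, M.~Kang and B.~Sudakov, \emph{Large induced
matchings in random graphs}, SIAM J.\ Discrete Math.\ \textbf{35} (2021), 267--280.

\bibitem{DLKM} S.~Diskin, L.~Lichev, M.~Krivelevich and I.~Markbreit, \emph{Long
induced cycles in pseudorandom graphs}, arXiv:2609.06176 (2026).

\bibitem{Draganic} N.~Dragani\'c, \emph{Large induced trees in dense random graphs},
arXiv:2004.02800 (2020).

\bibitem{DGK} N.~Dragani\'c, S.~Glock and M.~Krivelevich, \emph{The largest hole in
sparse random graphs}, Random Structures Algorithms \textbf{61} (2022), 666--677;
arXiv:2106.00597.

\bibitem{EP} P.~Erd\H{o}s and Z.~Palka, \emph{Trees in random graphs}, Discrete
Math.\ \textbf{46} (1983), 145--150.

\bibitem{FdlV} W.~Fernandez de la Vega, \emph{The largest induced tree in a sparse
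random graph}, Random Structures Algorithms \textbf{9} (1996), 93--97.

\bibitem{FKNP} K.~Frankston, J.~Kahn, B.~Narayanan and J.~Park, \emph{Thresholds
versus fractional expectation-thresholds}, Ann.\ of Math.\ \textbf{194} (2021),
475--495.

\bibitem{Frieze} A.~M.~Frieze, \emph{On the independence number of random graphs},
Discrete Math.\ \textbf{81} (1990), 171--175.

\bibitem{FJ} A.~M.~Frieze and B.~Jackson, \emph{Large holes in sparse random graphs},
Combinatorica \textbf{7} (1987), 265--274.

\bibitem{Glock} S.~Glock, \emph{Note on induced paths in sparse random graphs},
arXiv:2102.09289 (2021).

\bibitem{Luczak} T.~\L{}uczak, \emph{The size of the largest hole in a random graph},
Discrete Math.\ \textbf{112} (1993), 151--163.

\bibitem{MNSZ} E.~Mossel, J.~Niles-Weed, N.~Sun and I.~Zadik, \emph{A second moment
proof of the spread lemma}, arXiv:2209.11347 (2022); published under the title
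\emph{A Bayesian proof of the spread lemma}.

\bibitem{Suen} W.~C.~S.~Suen, \emph{On large induced trees and long induced paths in
sparse random graphs}, J.\ Combin.\ Theory Ser.\ B \textbf{56} (1992), 250--262.

\end{thebibliography}

\end{document}
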